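\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\WL}{W_{\mathrm{LDA}}}
\newcommand{\U}{\mathcal{U}}

\title{Minimax optimal second-order projection pursuit\\ for matrix-valued data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of Fisher's discriminant from an unlabeled two-group mixture of $p\times q$ matrix normal distributions. Unless the observations are vectors or $2\times2$ matrices, a projection index built from second moments recovers the discriminant for every mixing proportion, including those for which kurtosis-based pursuit fails. We then determine the minimax rate, without logarithmic factors, for all sample sizes, dimensions, ranks and separations. The estimator attaining it is given no model parameter and needs no eigenvalue gap, condition number bound or initial value. A polynomial-time version has the same rate above the spectral threshold, and always when the rank is unrestricted. For the excluded shapes the rate is shown to be unattainable.
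\end{abstract}

\section{Introduction}

When a sample consists of two groups, its most informative one-dimensional view is Fisher's linear discriminant. Projection pursuit \citep{huber} looks for such a view without labels, by optimizing an index over directions, and \citet{pena} showed that kurtosis is a suitable index for Gaussian vectors. We consider the matrix-valued model
\begin{equation}\label{model}
X\sim\alpha_1\mathcal N_{p\times q}(T_1,A,B)+\alpha_2\mathcal N_{p\times q}(T_2,A,B).
\end{equation}
Here $\alpha_1=1-\alpha_2\in(0,1)$, the matrices $A$ and $B$ are positive definite, and $H:=T_2-T_1\ne0$. The symbol $\mathcal N_{p\times q}(T,A,B)$ denotes the law of $T+A^{1/2}ZB^{1/2}$, where $Z$ has independent standard normal entries. The discriminant is $\WL:=A^{-1}HB^{-1}$.

The main theorem of \citet{rnv21} reconstructs $\WL$ from $\operatorname{rank}(H)$ successive optimizers of the kurtosis of $u'Xv$. They also prove strong consistency when certain singular values are distinct. The journal version \citep{rnv25} adds asymptotic normality and high-dimensional consistency; our references to particular statements are to the preprint. Three questions remain.
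\begin{enumerate}
\item[i)] The reconstruction uses the value of $\alpha_1$ and excludes $\alpha_1=1/2$. At $\alpha_1=1/2\pm1/\sqrt{12}$ the index is constant. Can all proportions be handled blindly?
\item[ii)] The rank must be supplied, and each step is a non-convex problem. Is this necessary?
\item[iii)] What is the best accuracy that any method can achieve?
\end{enumerate}

Our starting point is that the covariance matrix of $\vect(X)$ is a Kronecker product plus a matrix of rank one. These two parts can be told apart as soon as $p\ge3$ and $q\ge2$. This gives an explicit reconstruction of $\WL$ for every $\alpha_1$ (Theorem~\ref{pop}). Our main result (Theorems~\ref{upper} and~\ref{lower}) is that, for $p\ge q$, $\operatorname{rank}(H)\le d$ and each fixed $\alpha_1$, the minimax angular error from $n$ observations is of order $\min\{1,\rho\}$, where
\begin{equation}\label{rate}
\rho:=\sqrt{\frac{dp}{n}}\Big(\frac1\tau+\frac1{\tau^2}\Big)+\sqrt{\frac{p}{nq}},
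\qquad \tau^2:=\alpha_1\alpha_2\|A^{-1/2}HB^{-1/2}\|_F^2 .
\end{equation}
This includes samples much smaller than both $p$ and $q$.

The closest minimax results assume a known covariance. \citet{wu} treat symmetric isotropic mixtures of vectors. \citet{lyu} treat symmetric isotropic mixtures of well-conditioned low-rank matrices with $p\asymp q$. They obtain the counterpart of the first term of \eqref{rate}, up to a logarithm for weak signals, and leave unknown covariance aside. For vectors with unknown covariance, the polynomial-time method of \citet{davis} needs a sample size quadratic in the dimension, and they give evidence that this is necessary. Under \eqref{model}, a sample size linear in $pq$ turns out to suffice for fixed $\tau$, already when $q=2$. \citet{mai} analyze an EM algorithm for tensor normal mixtures with a sparse discriminant, whereas we assume no sparsity. Finally, \citet{franks} and \citet{he} estimate a Kronecker covariance with no condition number bound, but from a single group. We have to do so in the presence of an unlabeled mean shift of arbitrary size.

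Section~\ref{notation} fixes the notation. Section~\ref{indices} introduces the index and Section~\ref{separation} shows that it recovers $\WL$. Section~\ref{sample} states the sample results, for the estimators constructed in Section~\ref{algo}. Section~\ref{disc} discusses their scope. All proofs are in Appendix~\ref{proofs}.

\section{Notation}\label{notation}

After a transposition we may take $p\ge q$. Except in Proposition~\ref{excluded}, we assume throughout that $p\ge3$ and $q\ge2$. We put $\beta:=\alpha_1\alpha_2$ and $K:=B\otimes A$.

The Euclidean and operator norms are written $\|\cdot\|$, the Frobenius norm $\|\cdot\|_F$, and $\langle W,X\rangle:=\tr(W'X)$. Matrices are identified with their vectorizations when convenient. We write $\bar x:=x/\|x\|$ for vectors, and $\sin(x,y)$ for the sine of the angle between the lines spanned by $x$ and $y$. The notation $M=(1\pm\delta)N$ means $(1-\delta)N\preceq M\preceq(1+\delta)N$. The letters $C,c$ denote positive absolute constants that may change from line to line. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are also absolute, and $O(\cdot)$ refers to the norm $\|\cdot\|$.

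The loss of a direction $W\neq0$ is
\[
L(W):=\sin\big(A^{1/2}WB^{1/2},\,A^{1/2}\WL B^{1/2}\big).
\]
The projection $\langle W,X\rangle$ retains exactly the fraction $1-L(W)^2$ of the squared Mahalanobis distance between the groups.

\section{Second-order projection pursuit for matrix-valued data}\label{indices}

\subsection{Functional for the column covariance}

For $v\in\mathbb R^q$, let $C_X(v)$ be the covariance matrix of the first three entries of $Xv$. Define
\[
g_X(v):=\text{the middle eigenvalue of }C_X(e_1)^{-1}C_X(v).
\]
If the covariance of $X$ is a Kronecker product, the three eigenvalues coincide. A mean shift can raise only one of them and lower only one, so the middle eigenvalue is unaffected.

\subsection{Index for the projection direction}

With $\tilde X:=X-\E X$, define for $W\in\mathbb R^{p\times q}\setminus\{0\}$
\begin{equation}\label{index}
\phi_X(W):=\frac{2(q-1)\,\E\langle W,\tilde X\rangle^2}{\E\|\tilde X'W-W'\tilde X\|_F^2}.
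\end{equation}
The index compares the trace of $\tilde X'W$ with its skew-symmetric part. When $B=I$, the noise contributes equally to the numerator and the denominator. At $W=\WL$ the matrix $H'W$ is symmetric, so the mean shift contributes only to the numerator. As in invariant coordinate selection \citep{tyler}, the index is a ratio of two quadratic forms, and maximizing it is a generalized eigenvalue problem.

\section{Group separation with second-order projection pursuit}\label{separation}

Since $(A,B)$ is determined only up to reciprocal scaling, we may normalize $B_{11}=1$.

\begin{theorem}\label{pop}
Under \eqref{model}, the following hold for every $\alpha_1\in(0,1)$.
\begin{itemize}
\item[i)] We have $g_X(v)=v'Bv$ for all $v$. Thus $B$ is obtained from $g_X$ by polarization.
\item[ii)] The maximum of $\phi_{XB^{-1/2}}$ is $\mu=1+\tau^2$. A matrix $V$ is a maximizer if and only if $W:=VB^{-1/2}$ is a non-zero multiple of $\WL$.
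\item[iii)] Scale such a $W$ so that $\E\langle W,\tilde X\rangle^2=\mu$, and put $\gamma:=(\mu-1)^{-3/2}\,\E\langle W,\tilde X\rangle^3$. Then, after possibly exchanging the names of the groups,
\[
\WL=\sqrt{(\mu-1)(4+\gamma^2)}\;W,\qquad \alpha_1-\alpha_2=\frac{\gamma}{\sqrt{4+\gamma^2}}.
\]
\end{itemize}
\end{theorem}

Neither the rank nor the singular values of $H$ play any role. \citet{rnv21} show that two standard second-order methods generally miss $\WL$. Theorem~\ref{pop} shows that second moments nevertheless determine its direction.

\section{Large-sample and finite-sample properties}\label{sample}

Let $X_1,\dots,X_n$ be independent observations from \eqref{model}.

\subsection{Fixed model}

\begin{corollary}\label{fixed}
Fix the model and replace the moments in Theorem~\ref{pop} by sample moments. Up to the names of the groups, the resulting estimator of $\WL$ is strongly consistent and $\sqrt n$-consistent. One Fisher scoring step, in the submodel where $H$ has its true rank, makes it asymptotically normal and efficient in that submodel.
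\end{corollary}

\subsection{Minimax rate}

Section~\ref{algo} constructs estimators $\hat A$, $\hat B$, $\hat W$ and $\tilde W$ from the data alone. The main step is the following theorem, whose error bound does not involve $H$.

\begin{theorem}\label{cov}
Let $t\ge1$ and suppose that $\varepsilon:=\sqrt{tp/(nq)}\le c$. With probability at least $1-Ce^{-t}-Ce^{-cn\beta}$,
\[
\hat B\otimes\hat A=(1\pm C\varepsilon)\,B\otimes A .
\]
\end{theorem}

\begin{theorem}\label{upper}
Let $\operatorname{rank}(H)\le d\le q$, $n\ge1$ and $t\ge1$. With probability at least $1-Ce^{-t}-Ce^{-cn\beta}$:
\begin{itemize}
\item[i)] $L(\hat W)\le C\sqrt t\,\rho$;
\item[ii)] $L(\tilde W)\le C\sqrt t\,\rho$, provided that $n\tau^4\ge Ctpq$ or $d=q$.
\end{itemize}
\end{theorem}

The estimators $\hat A$, $\hat B$ and $\tilde W$ are computable in polynomial time, while $\hat W$ involves a rank-constrained maximization. A term like $e^{-cn\beta}$ is unavoidable, because one group may be absent from the sample.

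\begin{theorem}\label{lower}
Fix $\alpha_1\in(0,1)$, $\tau>0$, $n\ge 1$ and $1\le d\le q$. For every estimator $W_n$ there is a model \eqref{model} with these values of $\alpha_1$ and $\tau$, and with $\operatorname{rank}(H)\le d$, under which
\[
L(W_n)\ge c\min\bigg\{1,\ \sqrt{\frac{dp}{n}}\Big(\frac1\tau+\frac{\sqrt\beta}{\tau^2}\Big)+\sqrt{\frac p{nq}}\bigg\}
\]
with probability at least $1/2$.
\end{theorem}

Thus $\min\{1,\rho\}$ is the minimax rate, uniformly for $\alpha_1$ in any compact subset of $(0,1)$. In particular, for fixed $\alpha_1$ and $\tau$, uniformly consistent estimation is possible if and only if $d(p+q)/n\to0$. The restriction on the shape cannot be dropped.

\begin{proposition}\label{excluded}
Let $p=q=2$, or let $q=1$ and $p\ge2$ be fixed. For $\alpha_1=1/2$ and every $\tau>0$, there are two models with the same first three moments and orthogonal discriminants. If $\tau=n^{-1/6}$, then $\rho\to0$, but under one of the two models any estimator has loss at least $1/2$ with probability at least $1/2-o(1)$.
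\end{proposition}

\section{Algorithms}\label{algo}

Form the differences $Y_i:=(X_{2i-1}-X_{2i})/\sqrt2$ and split them into eleven batches of size $m:=\lfloor n/22\rfloor$. All sample moments below are uncentered. The sample is called \emph{long} if $m\ge C_0pq$, where $C_0$ is a sufficiently large absolute constant, and \emph{short} otherwise. If some step is undefined, the output is arbitrary.

\subsection{Estimation of the covariance}

We alternate between rows and columns, as in the flip-flop algorithm \citep{dutilleul}, but with an update $\U$ that removes the mean shift. A starting weight $F$ is computed from batches 1 and 2. Then, with two new batches reserved for each update,
\begin{equation}\label{chain}
A_0:=\U(Y_iF),\qquad \hat B:=\U(Y_i'A_0^{-1/2}),\qquad \hat A:=\U(Y_i\hat B^{-1/2}).
\end{equation}
The input of $\U$ is denoted by $D_i\in\mathbb R^{k\times l}$.

\paragraph{Start for long samples.}
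Compute the sample version $\hat g$ of $g_X$ from the leading $3\times2$ submatrices in batch 1. Let the positive definite $2\times2$ matrix $B_0$ minimize $\max_{v\ne0}|\log\{\hat g(v)/v'B_0v\}|$. This is a quasi-convex algebraic problem of fixed size, with three unknowns. Let $F\in\mathbb R^{q\times2}$ be $B_0^{-1/2}$ followed by rows of zeros.

\paragraph{Update for long samples.}
From one batch, compute $S:=m^{-1}\sum_i\vect(D_i)\vect(D_i)'$. Let $\mu$ and $w$ be the maximum and a vectorized maximizer of the sample version of \eqref{index} for the $D_i$, with $l$ in place of $q$. Return the average of the $l$ diagonal $k\times k$ blocks of
\[
\hat S:=S-(1-\mu^{-1})\frac{Sww'S}{w'Sw}.
\]

\paragraph{Start for short samples.}
We run flip-flop on growing submatrices. Let $b:=\lceil2\sqrt m\rceil$. Starting from $q$, apply $l\mapsto\lfloor l/b\rfloor$ as long as $l\ge8b$. Call the resulting numbers $l_1<\dots<l_J=q$, and put $l_0:=1$. For $0\le j<J$, let $Y_i^{(j)}$ be the leading $l_{j+1}\times l_j$ submatrix of $Y_i'$ if $J-j$ is odd, and of $Y_i$ otherwise. Set
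\[
Q_0:=1,\qquad Q_{j+1}:=\Big(\sum_iY_i^{(j)}Q_jY_i^{(j)\prime}\Big)^{-1},\qquad F:=Q_J^{1/2}.
\]
The last step uses batch 2, and all earlier steps use batch 1.

\paragraph{Update for short samples.}
From the first batch, compute $P:=(\sum_iD_iD_i')^{-1}$. In the second batch, define for unit $\zeta\in\mathbb R^m$
\[
D_\zeta:=\sum_i\zeta_iD_i,\qquad G(\zeta):=\sum_iD_iD_i'-D_\zeta D_\zeta',
\]
and let $M_u$ be the $m\times l$ matrix with rows $u'D_i$.
\begin{enumerate}
\item Let $\zeta_0$ be a leading unit eigenvector of the matrix $\{\tr(D_i'PD_{i'})\}_{i,i'\le m}$.
\item Given $\zeta_j$, let $f_j$ and $u_j$ be the maximum and a unit maximizer of $\|D_{\zeta_j}'u\|^2/u'G(\zeta_j)u$. Let $\zeta_{j+1}$ be a leading left singular vector of $M_{u_j}$.
\item At the first $j\ge2$ with $f_j\le2^j$, return $G(\zeta_{j+1})/(ml)$.
\end{enumerate}
On the event of Theorem~\ref{cov}, this stops after $O(\log(2+\tau))$ iterations.

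\subsection{Estimation of the direction}

For $j=9,10,11$, let $S_j$ be the second moment matrix of $\vect(\hat A^{-1/2}Y_i\hat B^{-1/2})$ in batch $j$. For $r=1,\dots,q$, define two candidates of unit Frobenius norm:
\begin{itemize}
\item $v_r$ maximizes $v'S_9v$ over matrices of rank at most $r$;
\item $\tilde v_r$ is the normalized rank-$r$ truncated singular value decomposition of $(S_{10}-I)v_q$, viewed as a $p\times q$ matrix.
\end{itemize}
Let $V$ maximize $v'S_{11}v$ among $v_1,\dots,v_q$, and set $\hat W:=\hat A^{-1/2}V\hat B^{-1/2}$. Define $\tilde W$ in the same way from $\tilde v_1,\dots,\tilde v_q$. As $v_q$ is simply a leading eigenvector, $\tilde W$ needs no constrained maximization.

The candidates $\tilde v_r$ are a variant of the spectral aggregation of \citet{lyu}. The short update follows the pattern of unfolding followed by power iteration that is familiar from tensor PCA \citep{richard}.

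\section{Discussion}\label{disc}

Parts i) and ii) of Theorem~\ref{pop} use only the covariance, so they hold for non-Gaussian noise with a Kronecker covariance. A tensor normal mixture of order at least three, with all dimensions at least two, can be flattened into a matrix of admissible shape. Theorem~\ref{pop} therefore also recovers the discriminant of tensor-valued data, a case that \citet{rnv21} left open for their index.

Our results have three limitations. First, the bounds differ by the factor $\sqrt\beta$ in one term, so we do not determine the rate as $\beta\to0$. Second, we do not prove that the condition $n\tau^4\gtrsim pq$ is necessary for polynomial time. For $d=1$ and $p\asymp q$ it coincides with the barrier for which \citet{lyu} give low-degree evidence, even with known covariance. Third, we have not optimized the constants, and the sample splitting is designed for the proofs.

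\appendix
\renewcommand{\thelemma}{A\arabic{lemma}}
\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{pop}]
i) Let $A_{[3]}$ be the leading $3\times3$ block of $A$, and let $h_v$ consist of the first three entries of $Hv$. Then $C_X(v)=(v'Bv)A_{[3]}+\beta h_vh_v'$. The ratio $u'C_X(v)u/u'C_X(e_1)u$ is at most $v'Bv$ on a plane orthogonal to $h_v$, and at least $v'Bv$ on a plane orthogonal to $h_{e_1}$. The Courant--Fischer theorem gives the claim.

ii) For a standard normal $Z$ we have $\E\|Z'V\|_F^2=q\|V\|_F^2$ and $\E\tr(Z'VZ'V)=\|V\|_F^2$. Hence
\begin{equation}\label{skew}
\E\|Z'V-V'Z\|_F^2=2(q-1)\|V\|_F^2.
\end{equation}
With $H_0:=HB^{-1/2}$, it follows that
\begin{align*}
\phi_{XB^{-1/2}}(V)&=\frac{\tr(V'AV)+\beta\langle V,H_0\rangle^2}{\tr(V'AV)+\beta\|H_0'V-V'H_0\|_F^2/(2q-2)}\\
&\le1+\frac{\beta\langle V,H_0\rangle^2}{\tr(V'AV)}\le1+\tau^2 .
\end{align*}
By Cauchy--Schwarz, the last step is an equality exactly when $V\propto A^{-1}H_0$. In that case $H_0'V$ is symmetric, so the preceding step is an equality too.

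iii) Name the groups so that $W$ is a positive multiple of $\WL$. The scaling forces $W=\WL/\Delta$, where $\Delta:=\tau/\sqrt\beta$. Then $\langle W,\tilde X\rangle$ is $\Delta$ times the centered indicator of group 2, plus an independent standard normal variable. Its third moment is $\Delta^3\beta(\alpha_1-\alpha_2)$. Hence $\gamma=(\alpha_1-\alpha_2)/\sqrt\beta$ and $4+\gamma^2=1/\beta$, which gives both formulas.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
The middle eigenvalue is locally Lipschitz, and $\mu>1$ is a simple generalized eigenvalue. Once the sign of the eigenvector is fixed, every quantity in Theorem~\ref{pop} is therefore a locally Lipschitz function of the first three moments. The same is true of the remaining parameters, since with $\Sigma:=\mathrm{Cov}(\vect X)$,
\[
\vect H=\Sigma\vect(\WL)/\mu,\quad K=\Sigma-\beta\vect(H)\vect(H)',\quad T_1=\E X-\alpha_2H .
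\]
The strong law and the central limit theorem give both consistency statements. Truncating the estimate of $H$ to the true rank preserves them.

The submodel is a smooth manifold. In a chart, the derivatives of the log-density are locally dominated by polynomials in $X$. A tangent direction with zero score yields $f_1\pi_1+f_2\pi_2\equiv0$, where $f_1,f_2$ are the component densities and $\pi_1,\pi_2$ are polynomials of degree at most two. Since $f_2/f_1$ is the exponential of a non-constant affine function, $\pi_1=\pi_2=0$. Their quadratic, linear and constant terms show in turn that the increments of $K$, $T_j$ and $\alpha_j$ vanish. The Fisher information is thus non-singular. Under these conditions a scoring step from a $\sqrt n$-consistent estimator is asymptotically normal with the inverse information as covariance \citep[Theorem 5.45]{vaart}. The delta method finishes the proof.
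\end{proof}

For the finite-sample results we condition on the labels. Then
\[
Y_i=\xi_iH+A^{1/2}Z_iB^{1/2},
\]
with fixed $\xi_i$ and independent standard normal $Z_i$. Before conditioning, the variables $2\xi_i^2$ are independent Bernoulli$(2\beta)$. By Chernoff's bound, outside an event of probability $Ce^{-cn\beta}$, the vector $\xi\in\mathbb R^m$ of each batch satisfies
\begin{equation}\label{labels}
m\beta/2\le\|\xi\|^2\le2m\beta .
\end{equation}
We assume \eqref{labels} in the proofs of Theorems~\ref{cov} and~\ref{upper} and their lemmas. Each batch is analyzed conditionally on the earlier ones, and ``w.h.p.'' means with probability at least $1-Ce^{-t}$.

By \emph{rotating} a batch we mean applying to the index $i$ an orthogonal matrix with first row $\bar\xi'$. This preserves second moment matrices and the law of the noise, and it leaves only the first matrix with a non-zero mean.

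We use three standard Gaussian bounds \citep{vershynin}. The first two follow from Bernstein's inequality and the Gaussian tail bound, respectively, together with nets of unit spheres. The third is the matrix deviation inequality (Section 9.1 there), together with Gaussian concentration. Each holds w.h.p.
\begin{itemize}
\item[(G1)] If $Z$ is a standard normal matrix with $k$ rows and $\Psi\succeq0$, then
\[
\|Z\Psi Z'-(\tr\Psi)I\|\lesssim\sqrt{(k+t)\|\Psi\|\tr\Psi}+(k+t)\|\Psi\|.
\]
\item[(G2)] The trilinear form of a centered Gaussian $m\times k\times l$ array with covariance $\preceq I$ is $O(\sqrt{m+k+l+t})$, uniformly over triples of unit vectors.
\item[(G3)] Let $z_1,\dots,z_m$ be independent $\mathcal N(0,\Psi)$ with $\|\Psi\|\le2$. Let $\mathcal S$ be a set of unit vectors of width $\omega:=\E\sup_{v\in\mathcal S}|z'v|$, where $z\sim\mathcal N(0,I)$, and put $a:=(\omega+\sqrt t)/\sqrt m$. Then, uniformly over $v\in\mathcal S$,
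\[
\Big|\frac1m\sum_i(z_i'v)^2-v'\Psi v\Big|\lesssim a+a^2,\qquad |z_1'v|\lesssim a\sqrt m .
\]
\end{itemize}

\begin{lemma}\label{gram}
Let $x_i=\xi_i\theta+z_i\in\mathbb R^r$, $i\le m$, with $z_i$ as in (G3) and $t\le m$. Suppose that $\lambda^2:=\|\xi\|^2\|\theta\|^2\ge C(m+\sqrt{mr})$. Then w.h.p.\ the leading eigenvector $\zeta$ of the Gram matrix $(x_i'x_{i'})$ satisfies $\sin(\zeta,\xi)\le1/2$, and its eigenvalue is $O(\lambda^2+r)$.
\end{lemma}

\begin{proof}
By (G1), the Gram matrix equals $(\tr\Psi)I+\lambda^2\bar\xi\bar\xi'+E$ with $\|E\|\lesssim\lambda\sqrt m+\sqrt{mr}+m$. Hence $\|E\|\le\lambda^2/4$, which bounds the eigenvalue. Put $s:=\sin(\zeta,\xi)$. The matrix $\zeta\zeta'-\bar\xi\bar\xi'$ has trace norm $2s$, so the optimality of $\zeta$ gives $\lambda^2s^2\le2s\|E\|$.
\end{proof}

\begin{lemma}\label{start}
Let $1\le t\le cm$ and $\Gamma:=F'BF$. The following hold w.h.p.
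\begin{itemize}
\item[i)] For the long start, $\Gamma$ is $(1\pm C\sqrt{t/m})$ times a multiple of $I$.
\item[ii)] For the short start, if $q\ge8$, then $\tr\Gamma\ge q\|\Gamma\|/4$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Rotate the batch. By (G1), the second moment matrix of the $3\times2$ submatrices is $(1\pm C\sqrt{t/m})B_{[2]}\otimes A_{[3]}$ plus a positive semidefinite matrix of rank one. The argument for Theorem~\ref{pop}\,i) gives $\hat g(v)=(1\pm C\sqrt{t/m})v'B_{[2]}v$ for all $v$. The minimizer $B_0$ fits $\hat g$ at least as well as $B_{[2]}$ does, so $B_0=(1\pm C\sqrt{t/m})B_{[2]}$.

ii) Multiplication by the lower triangular Cholesky factors of $A$ and $B$ is compatible with taking leading submatrices. We may therefore assume that $A$ and $B$ are identity matrices and that $Q_0$ is a positive scalar. The eigenvalues of $\Gamma$ are then those of $Q_J$. Since $m$ is large, $b\ge8$. By construction,
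\[
l_1\ge8l_0,\qquad l_{j+1}\ge bl_j\ \ (j\ge1),\qquad l_{j+1}\le8bl_j\ \ (j\ge0).
\]

Put $o_j:=l_{j-2}$ for $2\le j<J$, and $o_j:=0$ otherwise, so that $o_j\le l_j/64$. The steps before step $j$ have used entries of $Y_i^{(j)}$ only in its first $o_{j+1}$ rows. The other rows are thus independent of $Q_j$. With eigenvalues in decreasing order, we prove by induction that
\begin{equation}\label{flat}
\lambda_{o_j+1}(Q_j)\le2\lambda_{\lceil l_j/2\rceil}(Q_j).
\end{equation}

The case $j=0$ is trivial. Assume \eqref{flat}, and let $Q^\circ$ be $Q_j$ with its $o_j$ largest eigenvalues replaced by zero. Then $\tr Q^\circ\ge l_j\|Q^\circ\|/5$. Rotate the batch. The principal submatrix of $Q_{j+1}^{-1}$ on the unused rows has the form
\[
\sum_{i\ge2}Z_iQ^\circ Z_i'+R,\qquad R\succeq0,\quad\operatorname{rank}R\le l_j+mo_j .
\]
Put $\sigma:=(m-1)\tr Q^\circ$. Since $l_{j+1}\le8bl_j$ and $b/m$ is small, (G1) shows that the sum is $(1\pm\frac13)\sigma I$, except with probability $Ce^{-cml_j}$. By interlacing, $Q_{j+1}^{-1}$ then has at most $o_{j+1}$ eigenvalues below $2\sigma/3$. The number of its eigenvalues above $4\sigma/3$ is at most
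\[
o_{j+1}+l_j+mo_j\le\big(\tfrac1{64}+\tfrac18+\tfrac1{32}\big)l_{j+1}<l_{j+1}/2,
\]
where we used $m\le b^2/4$. This proves \eqref{flat} for $j+1$.

The failure probabilities sum to at most $Ce^{-cm}$. Since $o_J=0$, inequality \eqref{flat} for $j=J$ gives the claim.
\end{proof}

In the next two lemmas the input is $D_i=\xi_i\Theta+A^{1/2}Z_i\Gamma^{1/2}\in\mathbb R^{k\times l}$, where $A$ stands for the row covariance of the input and $\Theta$ is arbitrary. We put $\bar\gamma:=\tr\Gamma/l$. Both updates are equivariant: replacing every $D_i$ by $MD_i$, with $M$ invertible, replaces $\U$ by $M\U M'$. In the proofs we may therefore take $A=I$ and rescale $\Gamma$.

\begin{lemma}\label{long}
Suppose that $l\ge2$, $\Gamma=(1\pm\delta)\bar\gamma I$ and $\eta:=\delta+\sqrt{(kl+t)/m}\le c$. Then w.h.p.\ the long update satisfies
\[
\U=\Big\{1\pm C\Big(\sqrt{\tfrac{k+t}{ml}}+\tfrac\delta l\Big)\Big\}\bar\gamma A .
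\]
\end{lemma}

\begin{proof}
Take $\bar\gamma=1$ and $\|w\|=1$. After rotation, $S=S_0+xx'$, where $S_0$ comes from the $m-1$ centered matrices. By (G1), $S_0=I+O(\eta)$.

Let $\mathcal T$ be the linear map on symmetric matrices determined by
\[
\vect(W)'\,\mathcal T\{\vect(D)\vect(D)'\}\vect(W)=\frac{\|D'W-W'D\|_F^2}{2(l-1)}.
\]
It preserves positive semidefiniteness, and $\mathcal T(I)=I$ by \eqref{skew}. The denominator matrix of the index is therefore $T:=\mathcal T(S)=I+N+O(\eta)$, where $N:=\mathcal T(xx')\succeq0$. Since $x'Nx=0$, we have $Nx=0$. With $R:=(I+N)^{-1}$, this gives
\[
T^{-1}=R+O(\eta),\qquad 0\preceq R\preceq I,\qquad Rx=x .
\]

Put $r:=\|x\|^2$ and $h:=r/(1+r)$. The index is at most $(1+r)(1+O(\eta))$ everywhere, and it has a value of this form at $x$. Hence $\mu=(1+r)(1+O(\eta))$ and $1-\mu^{-1}=h+O(\eta)$. The Sherman--Morrison formula gives
\begin{equation}\label{inverse}
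\hat S^{-1}=S^{-1}+(1-\mu^{-1})\frac{ww'}{w'Tw},\qquad S^{-1}=I-h\bar x\bar x'+O(\eta).
\end{equation}
We claim that $\hat S^{-1}=I+O(\eta)$. This is immediate if $h\le C\eta$. Otherwise $\mu-1\ge r/2$, and
\[
\mu w=T^{-1}Sw=Rw+(x'w)x+O(\eta(1+r)).
\]
Projecting onto the $R$-invariant subspace $x^\perp$ gives $s:=\sin(w,x)\lesssim\eta/h$. Consequently
\[
w'Tw=w'Sw/\mu=1-hs^2+O(\eta)=1+O(\eta),\qquad hww'=h\bar x\bar x'+O(\eta).
\]
The claim now follows from \eqref{inverse}.

Thus $\hat S-S_0$ is symmetric, has rank at most two and has norm $O(\eta)$. For a unit vector $y$, the block average of $yy'$ has norm at most $1/l$. Therefore
\[
\U=\frac1{ml}\sum_{i\ge2}Z_i\Gamma Z_i'+O(\eta/l).
\]
An application of (G1), together with $m\ge l$, finishes the proof.
\end{proof}

\begin{lemma}\label{short}
Suppose that $\tr\Gamma\ge l\|\Gamma\|/4$, $t\le m$ and $\eta:=\sqrt{(k+t)/(ml)}+1/l+1/m\le c$. Then w.h.p.\ the short update satisfies $\U=(1\pm C\eta)\bar\gamma A$.
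\end{lemma}

\begin{proof}
Take $\|\Gamma\|=1$ and put $N:=m\tr\Gamma\asymp ml$. For unit $u$, write
\[
M_u=\xi(\Theta'u)'+E_u,\qquad y(u):=\|\xi\|\,\|\Theta'u\| .
\]
Let $\kappa:=\max_uy(u)$, attained at $u=a$. By (G1) and (G2), w.h.p.\ in both batches and for all unit $u$,
\[
\|E_u\|_F^2=N+O(\eta N),\qquad\|E_u\|\le\iota:=C\sqrt{m+k+l}.
\]
Note that $\iota^2\lesssim\eta N$. With $s:=\sin(\zeta,\xi)$, expanding the square gives
\begin{equation}\label{resid}
u'G(\zeta)u=\|(I-\zeta\zeta')M_u\|_F^2=N+s^2y(u)^2+O\{\eta N+sy(u)\iota\}.
\end{equation}
In particular, $u'G(\zeta)u$ is within a factor $2$ of $N+s^2y(u)^2$. Also, $\|D_\zeta'u\|$ differs from $y(u)\sqrt{1-s^2}$ by at most $\iota$. Hence
\begin{equation}\label{fup}
f_j\le2\{y(u_j)+\iota\}^2/N\lesssim1+\kappa^2/N,
\end{equation}
so the iteration stops after $O(\log(2+\kappa^2/N))$ steps.

By \eqref{resid}, it suffices to prove that the final vector satisfies $s^2\kappa^2\lesssim\eta N$. We may thus assume that $\kappa^2\ge C_1\eta N$ for a large constant $C_1$. Then $\min\{\kappa^2,N\}$ exceeds both $\iota^2$ and $m+\sqrt{mkl}$ by as large a constant factor as we wish.

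\emph{Initialization.} Apply the same expansion to the first batch, without the projection. Together with \eqref{labels}, it gives $\|NP\|\le2$ and $a'P^{-1}a\lesssim N+\kappa^2$. Therefore
\[
\|\xi\|^2\|(NP)^{1/2}\Theta\|_F^2\ge\kappa^2N\,a'Pa\ge\frac{\kappa^2N}{a'P^{-1}a}\gtrsim\min\{\kappa^2,N\}.
\]
Write $s_j:=\sin(\zeta_j,\xi)$. Lemma~\ref{gram}, applied to the matrices $(NP)^{1/2}D_i$, gives $s_0\le1/2$.

\emph{Contraction.} Suppose that $s_j\le1/2$. Evaluating the ratio at $u=a$ gives
\begin{equation}\label{flow}
f_j\ge\frac{\kappa^2/4}{2(N+s_j^2\kappa^2)}\ge\frac1{16}\min\{\kappa^2/N,\ s_j^{-2}\}.
\end{equation}
Together with \eqref{fup}, this yields $y(u_j)\ge\frac1{12}\min\{\kappa,\sqrt N/s_j\}$. The second singular value of $M_{u_j}$ is at most $\iota$, so
\[
s_{j+1}y(u_j)-\iota\le\|(I-\zeta_{j+1}\zeta_{j+1}')M_{u_j}\|\le\iota .
\]
We conclude that
\begin{equation}\label{contract}
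s_{j+1}\le24\iota\max\{1/\kappa,\ s_j/\sqrt N\}.
\end{equation}
By induction, $s_j\le1/2$ and $s_j\le\max\{24\iota/\kappa,4^{-j}\}$ for every $j$.

\emph{Stopping.} Let $j\ge2$ satisfy $f_j\le2^j$. If $s_j\le24\iota/\kappa$, then $s_j\kappa\le\sqrt N$. Otherwise $s_j\le4^{-j}$, so $s_j^{-2}>16\cdot2^j$. Then \eqref{flow} forces $\kappa^2\le16\cdot2^jN$, and again $s_j\kappa\le\sqrt N$. In both cases \eqref{contract} gives $s_{j+1}\kappa\le24\iota$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cov}]
We first choose $C_0$ large and then $c$ small. Since $t\le\varepsilon^2n$, the ratio $t/m$ is small.

For a long sample, the three updates in \eqref{chain} have $(k,l)=(p,2)$, $(q,p)$ and $(p,q)$. By Lemmas~\ref{start} and~\ref{long}, their relative errors, up to scalar factors, are successively
\[
O\big(\sqrt{(p+t)/m}\big),\qquad O\big(\sqrt{t/m}\big),\qquad O(\varepsilon).
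\]
Each is small enough for the next application of Lemma~\ref{long}.

For a short sample, $m<C_0pq$ gives $1/p\le1/q\lesssim\varepsilon$. Thus $q\ge8$, and $\eta\lesssim\varepsilon$ in each application of Lemma~\ref{short}. The trace condition holds for the first update by Lemma~\ref{start}, and for the other two by the accuracy of the preceding update. In each of them $\kappa^2/N\lesssim\tau^2$, which gives the stated number of iterations.

In both cases $\hat B=(1\pm C\varepsilon)\sigma B$ for some $\sigma>0$, and $\hat A=(1\pm C\varepsilon)\bar\gamma A$. Here $\bar\gamma=\tr(\hat B^{-1}B)/q=(1\pm C\varepsilon)/\sigma$, so the scalars cancel in the product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Since $L\le1$, we may assume that $\sqrt t\rho\le c$. For $d=q$ this already implies $n\tau^4\ge Ctpq$. Condition on the event of Theorem~\ref{cov} and put $\hat K:=\hat B\otimes\hat A$.

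The whitened observations are $\xi_i\theta+z_i$. Here $\theta:=\hat K^{-1/2}\vect H$ has rank at most $d$ as a matrix, and $z_i\sim\mathcal N(0,\Psi)$ with $\Psi=I+O(\varepsilon)$. The matrix $M:=K^{1/2}\hat K^{-1/2}$ satisfies $M'M=\Psi$, so it changes sines by a bounded factor. The estimator formed from a candidate $v$ therefore has loss
\[
\sin(Mv,M\Psi^{-1}\theta)\lesssim\sin(v,\theta)+\varepsilon .
\]
Put $a_r:=\sqrt{trp/n}\ge\varepsilon$ and $\rho_r:=a_r(\tau^{-1}+\tau^{-2})$. It remains to show that the selected candidate has $\sin(v,\theta)\lesssim\rho_d$.

In each batch, let $\nu^2:=\|\xi\|^2\|\theta\|^2/m\asymp\tau^2$. The second moment matrix is $S=I+\nu^2\bar\theta\bar\theta'+E$, where
\[
E=\frac\nu{\sqrt m}(\bar\theta z_\xi'+z_\xi\bar\theta')+(S_z-\Psi)+(\Psi-I),
\]
with $z_\xi:=\sum_i\bar\xi_iz_i\sim\mathcal N(0,\Psi)$ and $S_z:=m^{-1}\sum_iz_iz_i'$. By (G3), on a set of unit vectors of width $O(\sqrt{rp})$, w.h.p.
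\begin{equation}\label{dev}
\nu^{-2}\sup_u|u'Eu|\lesssim\tau^{-2}(\tau a_r+a_r+a_r^2)\le\rho_r+\rho_r^2 .
\end{equation}
For unit $v$ with $s:=\sin(v,\theta)$, the trace norm identity used in Lemma~\ref{gram} gives
\begin{equation}\label{basic}
|\bar\theta'S\bar\theta-v'Sv-\nu^2s^2|\le2s\sup\{|u'Eu|:u\in\operatorname{span}(v,\theta),\ \|u\|=1\}.
\end{equation}

i) The unit matrices of rank at most $2r$ have width $O(\sqrt{rp})$. For $r\ge d$, the optimality of $v_r$ together with \eqref{dev} and \eqref{basic} gives, w.h.p.,
\begin{equation}\label{cand}
\sin(v_r,\theta)\lesssim\rho_r+\rho_r^2 .
\end{equation}
In batch 11 the candidates are fixed. The unit vectors in the $q$ spaces $\operatorname{span}(v_r,\theta)$ form a set of width $O(\sqrt{\log 2q})$, so \eqref{dev} applies with $r=1$. Let $s_*$ and $s_d$ be the sines of the selected candidate and of the $d$th candidate. Then \eqref{basic} gives $s_*^2-s_d^2\le C\rho_1(s_*+s_d)$. Hence $s_*\le s_d+C\rho_1\lesssim\rho_d$.

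ii) The selection argument is unchanged, so it suffices to bound $\sin(\tilde v_d,\theta)$. Write $v:=v_q$. We first show that
\begin{equation}\label{overlap}
\tau|\bar\theta'v|\gtrsim\min\{\tau,1\}.
\end{equation}
Let $C_1$ be a large constant. If $\tau\le C_1$, the condition $n\tau^4\ge Ctpq$ makes $\rho_q$ small, and \eqref{cand} proves \eqref{overlap}. If $\tau>C_1$, Lemma~\ref{gram} applies to batch 9. The vector $v$ is proportional to $x_\zeta:=\sum_i\zeta_i(\xi_i\theta+z_i)$, and w.h.p.
\[
|\bar\theta'x_\zeta|\ge\sqrt m\,(\sqrt3\,\nu/2-C)\gtrsim\sqrt m\,\tau,\qquad\|x_\zeta\|^2\lesssim m\tau^2+pq .
\]
Thus $\tau^2(\bar\theta'v)^2\gtrsim m\tau^4/(m\tau^2+pq)\gtrsim1$, which proves \eqref{overlap}.

In batch 10, put $\omega:=\nu|\bar\theta'v|\gtrsim\min\{\tau,1\}$. We have
\[
(S-I)v=\nu\Big(\nu\bar\theta'v+\frac{z_\xi'v}{\sqrt m}\Big)\bar\theta+\Big\{\frac{\nu\,\bar\theta'v}{\sqrt m}z_\xi+(S_z-\Psi)v+(\Psi-I)v\Big\}.
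\]
Since $\sqrt{t/n}\le c\min\{\tau,1\}$, the coefficient of $\bar\theta$ is w.h.p.\ at least $\nu\omega/2$ in absolute value.

To bound the remainder, put $y_i:=z_i'v$ and write $z_i=y_i\Psi v/(v'\Psi v)+z_i^\perp$. The vector $z_i^\perp$ is independent of $y_i$ and has covariance $\preceq\Psi$. Then
\[
(S_z-\Psi)v=\Big(\frac{\|y\|^2}{m\,v'\Psi v}-1\Big)\Psi v+\frac1m\sum_iy_iz_i^\perp .
\]
Apply (G1) to $\|y\|^2$. Apply (G2), for a single matrix, to $z_\xi$ and, conditionally on $y$, to the last sum. This shows that the term in braces, as a $p\times q$ matrix, has operator norm $O\{(1+\omega)a_1\}$ w.h.p.

If a matrix of rank at most $d$ is perturbed by $R$, the rank-$d$ truncation is within $2\|R\|$ of it in operator norm, and hence within $2\sqrt{2d}\|R\|$ in Frobenius norm. Therefore
\[
\sin(\tilde v_d,\theta)\lesssim\frac{(1+\omega)a_d}{\tau\omega}\lesssim\rho_d.\qedhere
\]
\end{proof}

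\begin{proof}[Proof of Theorem~\ref{lower}]
We use the following form of Fano's method \citep[Theorem 2.5]{tsybakov}. Suppose that the parameters of $P_0,\dots,P_M$, $M\ge2$, are pairwise $2\delta$-separated in a metric, and that $n\,\mathrm{KL}(P_j,P_0)\le c\log M$ for all $j$. Then every estimator errs by at least $\delta$, with probability at least $1/2$, under some $P_j$. Our metric is the sine of the angle between lines. We also use that the unit sphere of $\mathbb R^k$, $k\ge2$, contains $M\ge\max\{2,e^{ck}\}$ points at mutual distances at least $1/2$.

Let $y$ be the standardized indicator of group 2. Put $R_0:=e_1e_1'$ and let $0<s\le1/2$.

\emph{Varying the means.} Choose $V_1,\dots,V_M$ as above among the unit matrices supported on rows $2,\dots,p$ and columns $1,\dots,d$, so that $\log M\gtrsim dp$. Put $R_j:=\sqrt{1-s^2}R_0+sV_j$, and let $P_j$ be the law of $\tau yR_j+Z$. The $R_j$ have rank at most $d$, and their mutual sines are at least $cs$. Convexity gives $\mathrm{KL}(P_j,P_0)\le\tau^2s^2$.

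For a second bound, let $z$ be an independent standard normal variable and define
\[
\ell(x):=\log\E\, e^{\tau yx-\tau^2y^2/2},\qquad\Phi(a):=\E\,\ell(ay+z).
\]
The log-density of $P_j$ with respect to the law of $Z$ is $\ell(\langle R_j,X\rangle)$. Hence $\mathrm{KL}(P_j,P_0)=\Phi(\tau)-\Phi(\tau\sqrt{1-s^2})$. Now $\ell''/\tau^2$ is the variance of a distribution on two points at distance $\beta^{-1/2}$, so $\ell''\le\tau^2/(4\beta)$. For $a\ge0$ it follows that
\[
\Phi'(a)=\E[y\{\ell'(ay+z)-\ell'(z)\}]\le a\tau^2/(4\beta).
\]
Thus $\mathrm{KL}(P_j,P_0)\le\tau^4s^2/(8\beta)$. By the two bounds, Fano's method applies with
\[
s=c\min\{1,\sqrt{dp/n}\,(\tau^{-1}+\sqrt\beta\,\tau^{-2})\}.
\]

\emph{Varying the covariance.} Choose separated unit vectors $u_j\perp e_1$ in $\mathbb R^p$ with $\log M\gtrsim p$, and put $u_0:=0$. Let $P_j$ be the law of $\tau yR_0+(I-se_1u_j')Z$. Then $B=I$ and $A_j^{-1}=(I+se_1u_j')'(I+se_1u_j')$. The separation is still $\tau$, and the discriminant is proportional to $(e_1+su_j)e_1'$. These discriminants have mutual sines at least $cs$. The $A_j$ have bounded condition numbers, so $L$ is comparable to the Euclidean sine. For $j\ge1$ we have $\det A_j=1$ and $\tr A_j=p+s^2$, so convexity gives $\mathrm{KL}(P_j,P_0)\le qs^2/2$. Fano's method applies with $s=c\min\{1,\sqrt{p/(nq)}\}$.

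The larger of the two lower bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{excluded}]
Put $\sigma^2:=1+\tau^2$. The first model has $K=I$ and means $\pm\tau e_1e_1'$. The second has means $\pm(\tau/\sigma)e_2e_q'$. Its covariance is given by $A=B=\operatorname{diag}(\sigma,\sigma^{-1})$ if $q=2$, and by $K=\operatorname{diag}(\sigma^2,\sigma^{-2},1,\dots,1)$ if $q=1$. Both models are symmetric, have separation $\tau$ and have the same covariance matrix. Their discriminants are proportional to $e_1e_1'$ and $e_2e_q'$.

Each model has independent entries and differs in only one entry from the normal law with this covariance. After standardization, that entry is $(\tau y+z)/\sigma$, where $y$ is a random sign. The expansion in Hermite polynomials shows that its $\chi^2$-divergence from $\mathcal N(0,1)$ is
\[
\sum_{k\ge4}(\tau/\sigma)^{2k}\frac{\{\E\,\mathrm{He}_k(y)\}^2}{k!}=O(\tau^8)\qquad(\tau\le1).
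\]
For $\tau=n^{-1/6}$ we have $n\tau^8\to0$, so the total variation distance between the laws of the two samples tends to zero. Since $K\to I$ and the discriminants are orthogonal, the squared losses of any direction under the two models sum to at least $1-o(1)$. For large $n$, no direction therefore has loss below $1/2$ under both, and the claim follows.
\end{proof}

\end{document}
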